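\documentclass[11pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\1{{\mathbf 1}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\def\Fc{{\mathcal F}}
\def\e{\epsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{rmk}{Remark}[section]

\title{The minimax regret of stochastic bandits with side observations on every graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we consider a stochastic bandit problem in which playing an action reveals its own gain and the gains of its out-neighbors in a directed graph $G$. We determine the minimax regret of every graph up to universal constants. For $T\geq\lambda(G)^3$ it is of order $\sqrt{\lambda(G)T}$, where $\lambda(G)$ is an explicit variant of the domination number. This closes the logarithmic gap left by the independence number. We also exhibit graphs on which an adaptive adversary forces a regret that is larger by an unbounded factor.
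\end{abstract}

\maketitle

\section{Introduction}

In this paper, we consider a forecaster who repeatedly chooses one of $K\geq 2$ actions with random gains. After each round he sees the gain of his action and the gains of its out-neighbors in a known directed graph $G$. This model of \emph{side observations}, or \emph{graph feedback}, was introduced in \cite{MS} for adversarial gains and in \cite{CKLB} for stochastic gains. The complete graph gives prediction with expert advice, whose minimax regret over $T$ rounds is of order $\sqrt{T\log K}$. The graph with only self-loops gives the bandit problem, for which the order is $\sqrt{KT}$ (see \cite{AB,ACFS}). A basic question is which function of $G$ replaces $\log K$ and $K$ in general.

Up to logarithmic factors, the answer for long horizons is the independence number $\alpha$; see \cite{ACDK,ACGMMS,MS} for adversarial gains and \cite{CHK,LTW} for stochastic gains. Short horizons are treated in \cite{KC}, again up to logarithms. For directed graphs, the upper bound $\sqrt{\alpha T\log^3K}$ was obtained in \cite{ZL}. For undirected graphs, Eldowa, Esposito, Cesari and Cesa-Bianchi \cite{EECC} proved the bound $\sqrt{\alpha T\log(eK/\alpha)}$. The work closest to ours is that of Chen, He and Zhang \cite{CHZ}, who found the exact order $\sqrt{T\sum_j\log(1+m_j)}$ for disjoint cliques of sizes $m_j$. For a general graph they derived an upper bound from clique covers and a lower bound from sets of vertices with no edges between them. Their result shows that $K$ and $\alpha$ do not determine the regret. However, the known upper and lower bounds differ by an unbounded factor already for random graphs and for rook's graphs.

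Our main result answers the question for stochastic gains and every directed graph with self-loops. Let $d_D(a)$ be the number of actions in $D$ that reveal the gain of $a$, and define the \emph{soft domination number}
\begin{align}\label{eq:lambda}
\lambda(G):=\max_{S\subset[K]}\ \min_{D\subset S}\ \Big(|D|+\sum_{a\in S}2^{-d_D(a)}\Big).
\end{align}
We prove that for $T\geq\lambda(G)^3$ the minimax regret lies between two universal multiples of $\sqrt{\lambda(G)T}$. In particular, for stochastic gains the bound of \cite{EECC} extends to directed graphs.

The upper bound comes from eliminating actions \cite{EMM} while exploring along dominating sets, as in \cite{BES,CHK}. The quantity minimized in \eqref{eq:lambda}, which resembles the probabilistic bound on the domination number \cite[Section 1.2]{AS}, lets us control the total error of our estimates without a union bound. The lower bound starts from the usual instances with one hidden good action \cite{ACFS}, and a prior obtained from the problem dual to \eqref{eq:lambda}. Here there is an obstacle. The prior is spread out over all neighborhoods, but the posterior need not be, and the forecaster may find an action whose neighbors are exactly the ones that look promising. We remove this possibility in two steps. A random pruning, which costs only a constant factor, disconnects the parts of the prior that live on very different scales. For the remaining edges, a product martingale shows that the posterior stays spread out.

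We make no attempt to optimize constants, and the one in the lower bound is very small. Our lower bound also holds for adversarial gains, but we do not determine the adversarial regret of every graph. In fact, we show that against adaptive adversaries $\lambda(G)$ is not the right parameter.

The paper proceeds as follows. Section 2 describes the model, states the main theorem and gives the dual description of $\lambda(G)$. Section 3 constructs the strategy of the forecaster. Section 4 carries out the pruning, and Section 5 proves the lower bound. Section 6 treats adaptive adversaries.

\subsection{Notations}
We write $[K]=\{1,\dotso,K\}$, and $\log$ is the natural logarithm. The graph $G$ has vertex set $[K]$ and all self-loops, and $N(i)\ni i$ is the out-neighborhood of $i$. Thus $d_D(a)=|\{i\in D:\,a\in N(i)\}|$. The independence number $\alpha$ is computed ignoring directions and loops. For a vector $w$ and a set $F$, we put $w(F)=\sum_{a\in F}w_a$. The relation $x\asymp y$ means that $x/y$ lies between two positive universal constants.

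\section{Formulation of the problem}

The gains $X_1,X_2,\dotso$ are independent random vectors in $[0,1]^K$ with a common unknown law. The coordinates of $X_t$ may be dependent, and their means are denoted by $\mu_a$. At round $t$ the forecaster chooses $I_t\in[K]$, using his past observations and independent randomization, and then observes $(X_t(a))_{a\in N(I_t)}$. He knows $G$ and $T$. The minimax regret is
\begin{align*}
R_T(G):=\inf_{\text{strategies}}\ \sup_{\text{laws}}\ \E\sum_{t=1}^T\big(\max_a\mu_a-\mu_{I_t}\big).
\end{align*}

\begin{thm}\label{thm:main}
There are universal constants $c,C>0$ such that, for every directed graph $G$ with self-loops on $K\geq2$ vertices and every $T\geq\lambda(G)^3$,
\begin{align*}
c\sqrt{\lambda(G)T}\leq R_T(G)\leq C\sqrt{\lambda(G)T}.
\end{align*}
The upper bound holds for all $T\geq1$. The lower bound holds even if the coordinates of $X_t$ are known to be independent Bernoulli variables.
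\end{thm}

\begin{rmk}
Some condition on $T$ is needed in the lower bound, because over a short horizon it can pay to play a bad action that reveals many others \cite{KC}. Our condition is the analogue of $T\geq374\alpha^3$ in \cite{MS}.
\end{rmk}

\subsection{Packings and duality}

From now on we write $\lambda=\lambda(G)$ and $\Phi_S(D)=|D|+\sum_{a\in S}2^{-d_D(a)}$.

\begin{definition}
A vector $w\in[0,1]^K$ is a \emph{packing} if $w(N(i))\leq1$ for every $i$ with $w_i>0$. The \emph{scale} of a vertex $a$ in its support is $u_a:=\log(e/w_a)$, and its \emph{entropy} is $H(w):=\sum_{a:\,w_a>0}w_au_a$.
\end{definition}

Note that the constraint is imposed only on the support. Setting some coordinates of a packing to zero gives another packing.

\begin{proposition}\label{prop:dual}
Every packing satisfies $H(w)\leq\lambda$, and some packing satisfies $H(w)\geq\lambda/9$. Moreover,
\begin{align}\label{eq:alpha}
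\max\{\alpha,\log(eK)\}\leq\lambda\leq18\,\alpha\log(eK/\alpha).
\end{align}
\end{proposition}

\begin{proof}
Let $w$ be a packing with support $S$, and let $D\subset S$. The inequality $x\log(e/x)\leq xy+e^{-y}$ with $y=d_D(a)\log2$ gives
\begin{align*}
H(w)\leq\log2\sum_{i\in D}w(N(i))+\sum_{a\in S}2^{-d_D(a)}\leq\Phi_S(D).
\end{align*}
Hence $H(w)\leq\lambda$.

Now let $S$ and $D$ attain the maximum and the minimum in \eqref{eq:lambda}. Put $x_a=2^{-d_D(a)}$ on $S$ and $x_a=0$ elsewhere. Adding $i\in S\setminus D$ to $D$ changes $\Phi_S$ by $1-x(N(i))/2$, and removing $i\in D$ changes it by $x(N(i))-1$. Therefore
\begin{align*}
x(N(i))\leq2\ \text{ for }i\in S\setminus D,\qquad x(N(i))\geq1\ \text{ for }i\in D.
\end{align*}
By the first inequality, $w=\frac12x\1_{S\setminus D}$ is a packing. Summing the second and using $d2^{-d}\leq1/2$, we get
\begin{align*}
|D|\leq\sum_{a\in S}d_D(a)x_a\leq\frac{|D|}2+\sum_{a\in S\setminus D}d_D(a)x_a.
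\end{align*}
Since $x_a\leq1/2$ on $D$ and $H(w)\geq\frac{\log2}2\sum_{a\in S\setminus D}(d_D(a)+1)x_a$, it follows that
\begin{align*}
\lambda\leq\frac32|D|+x(S\setminus D)\leq\sum_{a\in S\setminus D}(3d_D(a)+1)x_a\leq9H(w).
\end{align*}

The indicator of an independent set and the constant vector $1/K$ are packings, which gives the lower bound in \eqref{eq:alpha}. For the upper bound, let $w$ be a nonzero packing of total weight $W$. By the Motzkin--Straus theorem \cite{MSt}, the sum of $w_iw_a$ over ordered pairs of equal or adjacent vertices is at least $W^2/\alpha$. This sum is at most $2\sum_iw_iw(N(i))\leq2W$, so $W\leq2\alpha$. By concavity, $H(w)\leq W\log(eK/W)\leq2\alpha\log(eK/\alpha)$.
\end{proof}

\section{Upper bound by soft dominating sets}

In this section $k=\lceil\lambda\rceil$. We first describe how the forecaster estimates all the means in a set $S$ by playing only actions of $S$.

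\begin{lemma}\label{lem:pass}
Every nonempty $S\subset[K]$ has a subset $D(S)$ of size at most $k$ with the following property. Play each action of $D(S)$ exactly $n$ times, let $\hat\mu_a$ be the average of the observed gains of $a\in S$, and put $\e=n^{-1/2}$. Then
\begin{align}\label{eq:single}
\E|\hat\mu_a-\mu_a|\leq\e/2,\qquad\P\big(\pm(\hat\mu_a-\mu_a)\geq y\e\big)\leq e^{-2y^2}\quad\text{for }y>0,
\end{align}
and
\begin{align}\label{eq:total}
\E\max_{F\subset S,\ |F|\leq k}\ \sum_{a\in F}(\hat\mu_a-\mu_a)\leq\frac54k\e.
\end{align}
\end{lemma}

\begin{proof}
Take a minimizer of $\Phi_S$ and add to it the vertices of $S$ that it does not observe. Each of these contributed $1$ to $\Phi_S$. Hence the resulting set $D=D(S)$ satisfies $|D|\leq k$, $d_D\geq1$ on $S$, and $\sum_{a\in S}2^{-d_D(a)}\leq k$.

Each $\hat\mu_a$ is an average of $nd_D(a)$ independent variables in $[0,1]$. So \eqref{eq:single} follows from the variance bound and Hoeffding's inequality. The latter also gives
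\begin{align*}
\E(\hat\mu_a-\mu_a-\e)^+\leq\int_\e^\infty e^{-2nd_D(a)x^2}\,dx\leq\frac\e4e^{-2d_D(a)}\leq\frac\e42^{-d_D(a)}.
\end{align*}
The maximum in \eqref{eq:total} is at most $k\e+\sum_{a\in S}(\hat\mu_a-\mu_a-\e)^+$, and the claim follows.
\end{proof}

We use one result from the literature. For a stochastic bandit with at most $k$ actions, gains in $[0,1]$ and a known horizon $n\geq k$, the strategy MOSS has regret at most $49\sqrt{kn}$; see \cite{AB} and also \cite[Chapter 9]{LS}. It looks only at the gain of the action played.

Suppose that $T\geq k$, and let $m\geq0$ be the smallest integer with $k4^m\geq T$, so that
\begin{align}\label{eq:m}
\sqrt{T/k}\leq2^m\leq2\sqrt{T/k}.
\end{align}
The forecaster starts from $S_0=[K]$ and goes through phases $r=0,\dotso,m$ until the $T$ rounds are over. Phase $r$ has three steps.
\begin{enumerate}
\item Play each action of $D(S_r)$ exactly $4^r$ times and form the estimates $\hat\mu_a$, $a\in S_r$. Let $A_r$ consist of the $\min\{k,|S_r|\}$ actions with the largest estimates.
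\item Run MOSS on $A_r$ for $k4^r$ rounds. Let $a_r$ be the action played in a uniformly chosen round of this run.
\item Play each action of $D(S_r)$ another $4^r$ times and form new estimates $\tilde\mu_a$ from these plays alone. Put
\begin{align*}
S_{r+1}=\big\{a\in S_r:\ \tilde\mu_a\geq\tilde\mu_{a_r}-2(m-r)2^{-r}\big\}.
\end{align*}
\end{enumerate}

\begin{proposition}\label{prop:upper}
For every $T\geq1$ we have $R_T(G)\leq2000\sqrt{\lambda T}$.
\end{proposition}

\begin{proof}
If $T<k$, the regret is at most $T\leq\sqrt{kT}$. Otherwise we use the strategy above, and for the analysis we let all phases run to completion. Put $\nu_r=\max_{a\in S_r}\mu_a$, and let $C_r$ be the sum of the nonnegative terms $\nu_r-\mu_{I_t}$ over phase $r$. The regret is at most
\begin{align}\label{eq:split}
\sum_{r=0}^m\E C_r+T\,\E[\nu_0-\nu_m].
\end{align}
We apply Lemma~\ref{lem:pass} conditionally on the past, with $\e=2^{-r}$.

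Let $a^*$ be a best action of $S_r$. If $a^*\notin A_r$, then $|A_r|=k$ and $\hat\mu_a\geq\hat\mu_{a^*}$ on $A_r$, so that
\begin{align*}
\nu_r-\max_{a\in A_r}\mu_a\leq|\hat\mu_{a^*}-\mu_{a^*}|+\frac1k\sum_{a\in A_r}(\hat\mu_a-\mu_a).
\end{align*}
If $a^*\in A_r$, the left side vanishes. By \eqref{eq:single} and \eqref{eq:total}, its expectation is at most $2\cdot2^{-r}$. The regret of MOSS per round is at most $49\cdot2^{-r}$, and hence
\begin{align}\label{eq:ref}
\E[\nu_r-\mu_{a_r}]\leq51\cdot2^{-r}.
\end{align}
In particular, step (2) contributes at most $51k2^r$ to $\E C_r$.

Every $a\in S_{r+1}$ satisfies
\begin{align*}
\nu_{r+1}-\mu_a\leq(\nu_r-\mu_{a_r})+|\tilde\mu_{a_r}-\mu_{a_r}|+2(m-r)2^{-r}+(\tilde\mu_a-\mu_a).
\end{align*}
The action $a_r$ is chosen before step (3). Summing over $D(S_{r+1})$ and using \eqref{eq:single}, \eqref{eq:total} and \eqref{eq:ref}, we obtain
\begin{align*}
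\E\sum_{a\in D(S_{r+1})}(\nu_{r+1}-\mu_a)\leq k\big(53+2(m-r)\big)2^{-r}.
\end{align*}
Each of these actions is played $2\cdot4^{r+1}$ times in steps (1) and (3) of the next phase. Since also $C_0\leq3k$, we get $\E C_r\leq k2^r(271+8(m-r))$ for all $r$, and thus $\sum_r\E C_r\leq558k2^m$.

It remains to bound the loss from eliminations. Given the past before step (3), the probability that $a^*\notin S_{r+1}$ is at most $2e^{-2(m-r)^2}$ by \eqref{eq:single}. As $a_r\in S_{r+1}$, we always have $\nu_r-\nu_{r+1}\leq\nu_r-\mu_{a_r}$. Therefore, by \eqref{eq:ref},
\begin{align*}
\E[\nu_0-\nu_m]\leq102\cdot2^{-m}\sum_{j\geq1}2^je^{-2j^2}\leq28\cdot2^{-m}.
\end{align*}
By \eqref{eq:m}, the quantity \eqref{eq:split} is at most $1144\sqrt{kT}$, and $k\leq2\lambda$.
\end{proof}

\begin{example}
Let $G$ be an undirected random graph with edge probability $1/2$, and put $s=\lceil40\log K\rceil$. By Hoeffding's inequality and a union bound, with probability tending to one every set $U$ with $|U|\geq s$ spans at least $\frac14\binom{|U|}2$ edges other than loops. Then every set $U$ contains at least $\frac14(|U|^2-|U|-s^2)$ ordered pairs of distinct adjacent vertices.

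For a packing $w$ and $y\geq0$, let $W(y)$ be the total weight of the vertices with $w_a\leq e^{-y}$. Put each such vertex in $U$ independently with probability $e^yw_a$. The expected number of ordered adjacent pairs is at most $e^{2y}W(y)$. Hence $W(y)^2\leq5W(y)+s^2e^{-2y}$, and $W(y)\leq\min\{5+se^{-y},Ke^{-y}\}$. It follows that
\begin{align*}
H(w)=W(0)+\int_0^\infty W(y)\,dy=O(\log K).
\end{align*}
So $\lambda\asymp\log K$, and the regret has the same order as with full information. Since $\alpha\asymp\log K$, the bound of \cite{EECC} is larger by a factor $\sqrt{\log K}$.
\end{example}

\section{Separation of scales in a packing}

A vertex of scale $u$ can be observed by about $e^{u'}$ vertices of scale $u'$. If $u'$ is enormous compared with $u$, the forecaster has enough choice among these observers to concentrate on promising actions. The following definition excludes this.

\begin{definition}
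A packing is \emph{tame} if $u_a\geq100$ on its support, and $u_i\leq e^{u_a/8}$ whenever $i$ and $a$ belong to the support and $a\in N(i)$.
\end{definition}

\begin{proposition}\label{prop:tame}
For every packing $w$ there is a tame packing $w'$ with $H(w')\geq e^{-205}H(w)$.
\end{proposition}

\begin{proof}
We modify $w$ three times, keeping its name until the last step.

\emph{Step 1: ranks.} Replace $w$ by $e^{-199}w$. This multiplies the entropy by at least $e^{-199}$, and now all scales are at least $200$. Put $t_0=200$ and $t_{r+1}=e^{t_r/20}$. Give a vertex $a$ of the support the rank $r(a)=r$ if $t_r\leq u_a<t_{r+1}$. Keep only the vertices whose ranks lie in one residue class modulo $4$, chosen so that at least a quarter of the entropy remains. For $i$ in the support, define
\begin{align*}
B_i:=\{b\in N(i):\ w_b>0,\ r(b)<r(i)\}.
\end{align*}
This set is empty if $r(i)<4$. If $r=r(i)\geq4$, every $b\in B_i$ has $u_b<t_{r-3}$, and so $w_b>e^{-t_{r-3}}$. Put $k_r:=e^{t_{r-3}}=t_{r-2}^{20}$. Then
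\begin{align}\label{eq:kr}
|B_i|\leq k_r,\qquad t_r\geq16^{k_r}.
\end{align}
The first inequality follows from $w(N(i))\leq1$. The second holds because $\log t_r=\frac1{20}e^{t_{r-2}/20}$ and $t_{r-2}\geq t_2>e^{1000}$. Our aim is to remove all edges from $i$ to $B_i$.

\emph{Step 2: popular vertices.} Call $b$ popular if $w(\{i:\,r(i)=r,\ b\in B_i\})>t_r^{-1/2}$ for some $r$. By \eqref{eq:kr}, $t_{r-3}\leq\frac12t_r^{1/2}$ for $r\geq4$. Hence
\begin{align*}
\sum_{b\text{ popular}}w_bu_b\leq\sum_{i:\,r(i)\geq4}t_{r(i)}^{1/2}\,w_i\sum_{b\in B_i}w_bu_b\leq\sum_{i:\,r(i)\geq4}t_{r(i)}^{1/2}\,t_{r(i)-3}\,w_i\leq\frac12H(w).
\end{align*}
Delete the popular vertices from the support and from all the sets $B_i$. At least half of the entropy remains. For every $b$ and every $r\geq4$, we now have
\begin{align}\label{eq:unpopular}
w(\{a:\ r(a)\geq r,\ b\in B_a\})\leq\sum_{s\geq r}t_s^{-1/2}\leq2\cdot4^{-k_r}.
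\end{align}

\emph{Step 3: random pruning.} Toss an independent fair coin for each vertex of the support. Say that $i$ survives if its own coin shows heads and all coins in $B_i$ show tails. This has probability $q_i=2^{-1-|B_i|}$, and $q_i\geq e^{-u_i/2}$ by \eqref{eq:kr}. Put $v_i=w_i/q_i\leq1$ if $i$ survives, and $v_i=0$ otherwise.

Condition on the survival of $i$, which fixes the coins in $\{i\}\cup B_i$. No vertex of $B_i$ survives. Any other $a\in N(i)\setminus\{i\}$ in the support has $r(a)\geq r(i)$, and it survives with conditional probability at most $q_a2^{|B_a\cap B_i|}$. Therefore
\begin{align*}
\E\big[v(N(i))\,\big|\,i\text{ survives}\big]\leq1+w(N(i))+2^{|B_i|}\sum_{b\in B_i}w(\{a:\ r(a)\geq r(i),\ b\in B_a\})\leq3.
\end{align*}
Indeed, the last term vanishes if $r(i)<4$. If $r=r(i)\geq4$, it is at most $2k_r2^{-k_r}\leq1$ by \eqref{eq:kr} and \eqref{eq:unpopular}.

Define $w'_i=v_i/6$ if $v(N(i))\leq6$, and $w'_i=0$ otherwise. Then $w'$ is a packing, and Markov's inequality gives $\E w'_i\geq w_i/12$. Fix an outcome of the coins with $\sum_iw'_iu_i\geq H(w)/12$. On the support of $w'$, the new scales $u'_i=u_i+\log(6q_i)$ lie in $[u_i/2,2u_i]$. Thus $u'_i\geq100$ and $H(w')\geq H(w)/24$.

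If $i$ and $a\in N(i)$ both belong to this support, then $a\notin B_i$. So $r(i)\leq r(a)$, and
\begin{align*}
u'_i\leq2t_{r(a)+1}\leq2e^{u_a/20}\leq2e^{u'_a/10}\leq e^{u'_a/8}.
\end{align*}
Hence $w'$ is tame. Altogether we kept at least a fraction $e^{-199}/192\geq e^{-205}$ of the entropy.
\end{proof}

\section{Lower bound by tame packings}

We now turn a tame packing into a prior on the best action.

\begin{proposition}\label{prop:lower}
Let $w$ be a tame packing with $H=H(w)\geq2$, and let $T\geq H^3$. Then every strategy has regret at least $\sqrt{HT}/16$ for some law with independent Bernoulli coordinates.
\end{proposition}

\begin{proof}
Let $S$ be the support of $w$, and note that $w(S)\leq H/100$. Put
\begin{align*}
\Delta=\frac1{12}\sqrt{\frac HT}\leq\frac1{12H},\qquad\pi_a=\frac{w_au_a}H,\qquad M_a=e^{u_a/2}.
\end{align*}
Under $\P_0$, the gains are independent Bernoulli variables of mean $1/2$ on $S$, and are zero outside $S$. For $a\in S$, the law $\P_a$ differs only in that action $a$ has mean $1/2+\Delta$. We bound the $\pi$-average of the regrets under the $\P_a$, so we may assume that the strategy is deterministic.

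Let $\Fc_t$ be generated by the observations of the first $t$ rounds. Then $I_t$ is $\Fc_{t-1}$-measurable, and the density of $\P_a$ with respect to $\P_0$ on $\Fc_t$ is
\begin{align*}
L_t(a)=\prod_{s\leq t:\ a\in N(I_s)}\big(1+2\Delta(2X_s(a)-1)\big).
\end{align*}
Let $\sigma_a$ be the first $t\leq T$ with $L_t(a)\geq M_a$. Here and below, a first time equals $\infty$ if it does not exist. Put $Y_t(a)=w_aL_{t\wedge\sigma_a}(a)$, so that $Y_t(a)\leq2w_aM_a\leq6e^{-u_a/2}$.

\emph{Step 1: neighborhoods are rarely overloaded.} Let $\mathcal N$ consist of $S$ and the sets $N(i)\cap S$ with $i\in S$. For $F\in\mathcal N$ and an integer $j\geq100$, put $F_j=\{a\in F:\,\lfloor u_a\rfloor=j\}$. Let $\kappa(F,j)$ be the first $t\leq T$ with
\begin{align*}
Y_t(F_j)>2w(F_j)+j^{-2}.
\end{align*}
Under $\P_0$, the processes $Y(a)$ are martingales whose increments are conditionally independent given the past. Hence, with $\eta=6e^{-j/2}$, the product $\prod_{a\in F_j}(1+Y_t(a)/\eta)$ is a martingale. Its initial value is at most $e^{w(F_j)/\eta}$. It dominates $2^{Y_t(F_j)/\eta}$, because $1+x\geq2^x$ on $[0,1]$. The maximal inequality gives
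\begin{align*}
\P_0(\kappa(F,j)\leq T)\leq2^{-1/(j^2\eta)}\leq\exp\big(-e^{(j+1)/4}\big).
\end{align*}

Let $\kappa_a$ be the minimum of $\kappa(F,\lfloor u_a\rfloor)$ over the sets $F\in\mathcal N$ that contain $a$. There are at most $2d_S(a)$ such sets. On $\{\kappa_a<\sigma_a\}$ we have $L_{\kappa_a}(a)<M_a$, and so
\begin{align*}
u_a\,\P_a(\kappa_a<\sigma_a)\leq2d_S(a)\,u_aM_a\exp\big(-e^{u_a/4}\big)\leq d_S(a)\exp\big(-e^{u_a/8}\big)\leq\sum_{i\in S:\ a\in N(i)}w_i.
\end{align*}
The last inequality uses tameness: $\exp(-e^{u_a/8})\leq e^{-u_i}\leq w_i$. Multiplying by $w_a/H$ and summing, we find
\begin{align}\label{eq:overload}
\sum_a\pi_a\P_a(\kappa_a<\sigma_a)\leq\frac1H\sum_{i\in S}w_i\,w(N(i))\leq\frac1{100}.
\end{align}

\emph{Step 2: the information collected.} Let $\rho$ be the largest $t\leq T$ such that at most $T/H$ of the actions $I_1,\dotso,I_t$ lie outside $S$. Since $\{\rho\geq t\}\in\Fc_{t-1}$, both $\rho$ and $\tau_a:=\sigma_a\wedge\kappa_a\wedge\rho$ are stopping times. Put
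\begin{align*}
Z_t=\sum_{a\in N(I_t)\cap S}w_aL_{t-1}(a)\1_{t\leq\tau_a}.
\end{align*}
If $t\leq\tau_a$ for some $a\in F_j$, then $t\leq\kappa(F,j)$, and so $Y_{t-1}(F_j)\leq2w(F_j)+j^{-2}$. Summing over $j$, we get
\begin{align*}
\sum_{a\in F}w_aL_{t-1}(a)\1_{t\leq\tau_a}\leq2w(F)+1\qquad\text{for all }F\in\mathcal N.
\end{align*}
Thus $Z_t\leq3$ if $I_t\in S$, and $Z_t\leq2w(S)+1\leq H$ otherwise. As $Z_t=0$ for $t>\rho$, it follows that $\sum_tZ_t\leq4T$.

The relative entropy of one observation of $a$ under $\P_a$ with respect to $\P_0$ is at most $4\Delta^2$. The event $\{t\leq\tau_a,\ a\in N(I_t)\}$ belongs to $\Fc_{t-1}$. Therefore
\begin{align*}
\sum_aw_a\E_a\log L_{\tau_a}(a)\leq4\Delta^2\sum_{a,t}w_a\P_a\big(t\leq\tau_a,\ a\in N(I_t)\big)=4\Delta^2\,\E_0\sum_tZ_t\leq\frac H9.
\end{align*}
The negative part of $\log L_{\tau_a}(a)$ has $\P_a$-mean at most $1/e$, since $x\log(1/x)\leq1/e$. On $\{\tau_a=\sigma_a\}$ we have $\log L_{\tau_a}(a)\geq u_a/2$. Consequently
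\begin{align}\label{eq:found}
\sum_a\pi_a\P_a(\tau_a=\sigma_a)\leq\frac2H\Big(\frac H9+\frac{w(S)}e\Big)\leq\frac{23}{100}.
\end{align}

\emph{Step 3: the regret.} Let $Q_a$ be the number of rounds $t\leq T\wedge\sigma_a$ with $I_t=a$. In these rounds $L_{t-1}(a)<M_a$, so $\E_aQ_a\leq M_a\E_0Q_a$. Since $\pi_aM_a=u_ae^{1-u_a/2}/H\leq1/100$ and $\sum_aQ_a\leq T$, we obtain
\begin{align}\label{eq:plays}
\sum_a\pi_a\E_aQ_a\leq\frac T{100}.
\end{align}
Under $\P_a$, we claim that on every path
\begin{align*}
\sum_{t=1}^T(\mu_a-\mu_{I_t})\geq\Delta\big(T-Q_a-T\1_{\kappa_a<\sigma_a}-T\1_{\tau_a=\sigma_a}\big).
\end{align*}
If $\rho<T$, the plays outside $S$ cost at least $T/(2H)\geq\Delta T$. If $\rho=T$ and $\sigma_a=\infty$, there are $T-Q_a$ plays of other actions, each costing at least $\Delta$. If $\rho=T$ and $\sigma_a\leq T$, one of the two indicators equals one. This proves the claim. By \eqref{eq:overload}, \eqref{eq:found} and \eqref{eq:plays}, the average regret is at least $\frac34\Delta T=\sqrt{HT}/16$.
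\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}. By Propositions~\ref{prop:dual} and \ref{prop:tame}, there is a tame packing with $e^{-208}\lambda\leq H\leq\lambda$. If $H\geq2$, Proposition~\ref{prop:lower} gives the lower bound.

Otherwise $\lambda\leq2e^{208}$, and it suffices to prove $R_T(G)\geq\sqrt T/30$. Use the laws $\P_0,\P_1,\P_2$ above with $S=\{1,2\}$ and $\Delta=1/(4\sqrt T)$. Under $\P_0$, some $a\in S$ is played at most $T/2$ times in expectation. By Pinsker's inequality, under $\P_a$ it is played at most $(1/2+8^{-1/2})T$ times in expectation. The regret under $\P_a$ is thus at least $(1/2-8^{-1/2})\Delta T\geq\sqrt T/30$.
\end{proof}

\begin{example}
(i) For disjoint cliques of sizes $m_j$, a packing is a vector with weight at most one on each clique. The largest entropy is $\sum_j\log(em_j)$, and we recover the rate of \cite{CHZ} for stochastic gains.

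(ii) In the rook's graph, the actions form an $n\times n$ array and each reveals its row and its column. Here $\alpha=n$, and the constant vector $1/(2n-1)$ is a packing. Hence $\lambda\asymp n\log n$, and $R_T(G)\asymp\sqrt{nT\log n}$ for $T\geq\lambda^3$. By the upper bound of \cite{EECC}, this is also the order of the regret against oblivious adversaries. Sets with no edges between them occupy disjoint rows and columns, so the lower bound of \cite{CHZ} is only of order $\sqrt{nT}$ here.
\end{example}

\section{Lower bound for adaptive adversaries}

Suppose now that an adversary chooses the law of $X_t$ as a function of the past actions and gains. The regret is $\max_a\E\sum_t(X_t(a)-X_t(I_t))$. The next proposition shows that the upper bound of Theorem~\ref{thm:main} does not extend to this game.

\begin{proposition}
There are a universal constant $c>0$ and undirected graphs with arbitrarily large $K$ such that, for infinitely many $T$, every strategy has regret at least $c\sqrt{\lambda T\log\log K}$ against some adaptive adversary.
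\end{proposition}

\begin{proof}
\emph{Step 1: the graph.} Fix $J\geq1$ and put $m_j=2^{16\cdot2^{J-j}}$. The vertices are the words $(c_1,p_1,\dotso,c_J,p_J)$ with $c_j\in\{0,1\}$ and $p_j\in[m_j]$. Two distinct words are adjacent if they first differ in a $p$-coordinate. A \emph{$j$-cell} is the set of words with a given prefix ending in $c_j$. Fixing $p_j$ divides it into $m_j$ \emph{pieces}. For $j<J$, each piece consists of two $(j+1)$-cells with no edges between them.

A $j$-cell has at most $2^{33\cdot2^{J-j}}$ vertices. Consider a packing supported in it. If the support meets two pieces, then two of its vertices observe the whole cell. So the total weight is at most $2$, and the entropy is at most $48\cdot2^{J-j}$. If the support lies in one piece, the same bound follows by backward induction on $j$. By Proposition~\ref{prop:dual}, $\lambda\leq432\cdot2^J$. Since $\log\log K\leq4J$, it suffices to force a regret of $\frac17\sqrt{J2^JT}$.

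\emph{Step 2: the adversary.} Let $T=Js$, where $s$ is a multiple of $8^J$, and put $\Delta=\sqrt{2^J/(8s)}\leq2^{-J}$ and $n_j=8s2^{-j}$. The adversary fixes a word $a^*$ and plays $J$ stages of $s$ rounds. In stage $j$ there are $2^j$ \emph{live} $j$-cells, one for each value of $(c_1,\dotso,c_j)$, and one of them contains $a^*$. All vertices outside the live cells have gain zero. Each piece of a live cell has an independent Bernoulli gain, shared by all its vertices.

A play in a live cell reveals the gains of all pieces of that cell and nothing about the other live cells. Any other play reveals, for each live cell, all or none of these gains. A live cell is \emph{open} until it has been observed $n_j$ times in the stage. All pieces have mean $1/2$, except that the piece of $a^*$ has mean $1/2+\Delta$ while its cell is open.

For a piece $p$, let $L(p)$ be the product of $1+2\Delta(2X-1)$ over its gains $X$ observed while its cell was open. At the end of the stage one piece is selected in each live cell. In the cell of $a^*$ it is the piece of $a^*$. In every other cell it is drawn with probability proportional to $L(p)$. The selected pieces form the live cells of the next stage.

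\emph{Step 3: the cell of $a^*$ stays hidden.} Draw $a^*$ uniformly. Let $\P$ be the joint law of its $c$-coordinates, the actions, the observations and the selected pieces. Let $\Q$ be the corresponding law when all pieces have mean $1/2$ and every cell uses the proportional rule. Under $\Q$, the $c$-coordinates are uniform and independent of everything else. We have $d\P/d\Q=\prod_j\bar L_j$, where $\bar L_j$ is the average of $L(p)$ over the pieces of the live $j$-cell that these coordinates indicate.

Under $\Q$, given the $c$-coordinates and the earlier stages, $L(p)L(p')$ has mean one for $p\neq p'$. Moreover $L(p)^2$ has mean at most $(1+4\Delta^2)^{n_j}\leq m_j^{1/2}$. Hence
\begin{align*}
\E_\Q\big[(d\P/d\Q)^2\big]\leq\prod_j\big(1+m_j^{-1/2}\big)\leq1.01,
\end{align*}
and the total variation distance between $\P$ and $\Q$ is at most $1/20$.

\emph{Step 4: the regret.} Put $U_j=s$ if more than $n_j/2$ plays of stage $j$ fall outside the live cells. Otherwise let $U_j$ be the number of rounds of the stage in which the cell of $a^*$ is open and is not played. The action $a^*$ always has the largest conditional mean, and $n_j/4\geq\Delta s$. So the average regret against $a^*$ is at least $\Delta\sum_j\E_\P U_j$.

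In the second case, every cell that closes has been played at least $n_j/2$ times, so at most $\lfloor2^j/4\rfloor$ cells close. In every round, at least half of the live cells are then open and not played. Thus $\E_\Q U_j\geq s/2$. As $0\leq\sum_jU_j\leq T$, the average regret is at least $(\frac12-\frac1{20})\Delta T\geq\frac17\sqrt{J2^JT}$. Some choice of $a^*$ attains this bound.
\end{proof}

\end{document}
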